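\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sha}{\mathrm{Sha}}

\title{A Beauville--Bogomolov decomposition for\\ non-K\"ahler Lagrangian fibrations}
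\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact holomorphic symplectic manifold, not assumed to be K\"ahler, with a polarized Lagrangian fibration over a projective manifold $B$. We prove that $B$ has a finite \'etale cover which is a product of an abelian variety and projective spaces. If $X$ is simply connected, then it is a product of irreducible holomorphic symplectic manifolds, each fibered over a projective space. Thus the decomposition theorem and Hwang's theorem hold for such manifolds without a K\"ahler metric. We also show that every Shafarevich--Tate twist of an irreducible hyperk\"ahler manifold is simply connected. Finally, we use twists to construct examples with infinite fundamental group for which the decomposition theorem fails even topologically.
\end{abstract}

\tableofcontents

\section{Introduction}

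\subsection{Definitions}

\begin{definition}
A {\em holomorphic symplectic manifold} is a connected complex manifold $X$ with a closed non-degenerate holomorphic $2$-form $\sigma$. It is {\em irreducible} if it is compact and simply connected and $H^0(\Omega^2_X)=\CC\cdot\sigma$. We reserve the term {\em irreducible hyperk\"ahler} for the K\"ahler ones.
\end{definition}

\begin{definition}
In this paper a {\em Lagrangian fibration} is a surjective holomorphic map $\pi\colon X\to B$ with connected fibers from a compact holomorphic symplectic manifold to a projective manifold, whose smooth fibers are Lagrangian. We call it {\em polarized} if
\begin{enumerate}
\item every point of $B$ has an analytic neighborhood over which $\pi$ is projective;
\item over the set of regular values of $\pi$ there is a section $\theta$ of $R^2\pi_*\Q$ which is an ample class on each fiber.
\end{enumerate}
We say that $\pi$ has {\em no multiple fibers in codimension one} if for every prime divisor $D\subset B$ the multiplicities of the components of $\pi^*D$ dominating $D$ have greatest common divisor one.
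\end{definition}

The section $\theta$ need not come from $H^2(X,\Q)$, and the local ample classes need not match. Both conditions therefore survive regluing. Recall that a {\em Shafarevich--Tate twist} $X^\phi$ is obtained by cutting $X$ into the preimages of small open subsets of $B$ and gluing them back by flows of vertical vector fields. The gluing data form a class $\phi$ in the group $\Sha=H^1(B,Aut^0_{X/B})$ \cite{AR,Ab}.

A Lagrangian fibration on an irreducible hyperk\"ahler manifold has a projective twist \cite[\S2.1]{Ab}, so all its twists are polarized. Some twists are not even bimeromorphic to K\"ahler manifolds. The basic examples are the manifolds of Guan and Bogomolov \cite{Gu,Bo96}, which are twists of generalized Kummer varieties \cite{Ab}.

\subsection{Statement of the results}

Two theorems underlie the theory of compact K\"ahler holomorphic symplectic manifolds and their fibrations. By the decomposition theorem of Beauville and Bogomolov \cite{Bo74,Be}, a simply connected one is a product of irreducible ones. By Hwang's theorem \cite{Hw,GL}, a smooth base of a Lagrangian fibration on an irreducible one is a projective space. Their proofs use the Ricci-flat metric or the Hodge theory of the total space. Our main result is that both statements hold for polarized fibrations with no K\"ahler assumption.

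\begin{theor}[\ref{proof A}]\label{thm A}
Let $\pi\colon X\to B$ be a polarized Lagrangian fibration, and assume that $X$ is simply connected. Then $(X,\sigma,\pi)$ is isomorphic to a product of polarized Lagrangian fibrations
$$
X_i\to\PP^{n_i},\qquad i=1,\dots,r,
$$
on irreducible holomorphic symplectic manifolds. In particular, if $X$ is irreducible of dimension $2n$, then $B\simeq\PP^n$.
\end{theor}

The expectation that the base is $\PP^n$ is recorded in \cite[\S1.1]{Ab} for all irreducible holomorphic symplectic manifolds, K\"ahler or not. Theorem \ref{thm A} confirms it for polarized fibrations with smooth projective base. We can also describe the base with no hypothesis on the fundamental group.

\begin{theor}[\ref{proof B}]\label{thm B}
Let $\pi\colon X\to B$ be a polarized Lagrangian fibration. Then a finite \'etale cover of $B$ is isomorphic to $A\times\PP^{n_1}\times\dots\times\PP^{n_r}$, where $A$ is an abelian variety, possibly a point, and $r\ge0$.
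\end{theor}

\subsubsection{} Abasheva proved that a twist of an irreducible hyperk\"ahler manifold has $b_1=0$ and $h^{2,0}=1$ \cite[Theorem C]{Ab}. To conclude that it is irreducible one also needs its fundamental group, which the next theorem supplies.

\begin{theor}[\ref{proof C}]\label{thm C}
Let $\pi\colon X\to B$ be a polarized Lagrangian fibration with no multiple fibers in codimension one.
\begin{enumerate}
\item The group $\pi_1(X)$ has a subgroup of finite index which is nilpotent of class at most two.
\item If $B$ is simply connected, then so is $X$.
\item Every Shafarevich--Tate twist of a Lagrangian fibration on an irreducible hyperk\"ahler manifold is an irreducible holomorphic symplectic manifold.
\end{enumerate}
\end{theor}

Kodaira surfaces show that class two occurs in (1).

\subsubsection{} In the K\"ahler case a finite cover of $X$ is the product of a torus and a simply connected manifold. One might hope that this remains true once tori are replaced by nilmanifolds. It does not.

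\begin{theor}[\ref{proof D}]\label{thm D}
Let $Y\to\PP^n$ be a Lagrangian fibration on an irreducible hyperk\"ahler manifold. There are elliptic curves $E$, $F$ and a holomorphic symplectic Shafarevich--Tate twist $X$ of $Y\times E\times F\to\PP^n\times E$ with the following properties.
\begin{enumerate}
\item The curve $F$ acts freely on $X$, and $X/F\to E$ is a smooth non-isotrivial family. Its fibers are all the Shafarevich--Tate deformations of $Y$, that is, its twists by the identity component of $\Sha$.
\item The universal cover of $X$ is homotopy equivalent to a closed manifold of dimension $4n+1$. In particular, no finite \'etale cover of $X$ is the product of a simply connected complex manifold and an aspherical one.
\end{enumerate}
\end{theor}

\subsubsection{Earlier work and scope.} For irreducible hyperk\"ahler manifolds, every normal base is now known to be $\PP^n$ \cite{OA,Liu}, and there are no multiple fibers in codimension one \cite{Kim,KV}. We use these results only for Theorem \ref{thm C}(3). We do not prove their non-K\"ahler analogues: smoothness of the base is an assumption throughout. Nor do we treat unpolarized fibrations. Multiple fibers are allowed in Theorems \ref{thm A} and \ref{thm B}.

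The idea of studying the base through its minimal rational curves is Hwang's \cite{Hw}. Li--Tosatti \cite{LT} and Bakker--Schnell \cite{BS} combined it with special K\"ahler geometry \cite{DM,Fr} and with the positivity of Hodge bundles. Section \ref{sec base} follows that line, using nothing about $X$ except two metric estimates. The contraction of $2$-forms with vertical vector fields in Section \ref{sec decomposition} comes from \cite[\S6.2]{Ab}. The use of $\chi(\cO_X)$ to exclude \'etale covers goes back to \cite{Be}.

\subsubsection{Outline of the paper.} Section \ref{sec prelim} isolates the structure that a polarized fibration induces on its base. In Section \ref{sec base} we classify the projective manifolds carrying such a structure, which gives Theorem \ref{thm B}. In Section \ref{sec decomposition} we lift a splitting of $B$ to a splitting of $\sigma$, and then of $X$. Theorems \ref{thm C} and \ref{thm D} are proved in Sections \ref{sec pi1} and \ref{sec suspension}.

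\section{Preliminaries}\label{sec prelim}

\subsection{Special structures}

\subsubsection{The period lattice.} Let $\pi\colon X\to B$ be a polarized Lagrangian fibration with $\dim B=n$. We write $B^\circ$ for a dense Zariski open subset over which $\pi$ is smooth, and shrink it when convenient. For an open set $U\subset B$ put $U^\circ=U\cap B^\circ$ and $X_U=\pi^{-1}(U)$.

A holomorphic $1$-form $\alpha$ on $U$ defines a vertical vector field $v_\alpha$ on $X_U$ by $\iota_{v_\alpha}\sigma=\pi^*\alpha$. Its time-one flow $\exp(\alpha)$ preserves $\sigma$ if and only if $\alpha$ is closed. These flows make a smooth fiber $X_b$ into a torsor under $T_b^*B/\Gamma_b$, where $\Gamma_b\simeq H_1(X_b,\Z)$ is a lattice. The lattices form a local system $\Gamma\subset\Omega^1_{B^\circ}$ of closed $1$-forms, and $\theta$ is a flat Riemann form on it. We axiomatize this situation.

\begin{definition}\label{def special}
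Let $B$ be a projective manifold with a Hermitian metric $g$. A {\em special structure} on $B$ consists of
\begin{itemize}
\item a local system $\Gamma$ of closed holomorphic $1$-forms on a dense Zariski open subset $B^\circ$, which is a lattice in each cotangent space;
\item a flat rational alternating form $Q$ on $\Gamma$ which polarizes each torus $T_b^*B/\Gamma_b$.
\end{itemize}
The form $Q$ induces a Hermitian metric on $\Omega^1_{B^\circ}$ and a dual metric on $T_{B^\circ}$, both denoted by $h$. We require:
\begin{enumerate}
\item[(S1)] $h\ge cg$ on $T_{B^\circ}$ for a constant $c>0$;
\item[(S2)] the volume of $(B^\circ,h)$ is finite.
\end{enumerate}
\end{definition}

By (S1) we have $\operatorname{tr}_gh\le C\det_gh$. So (S2) gives
\begin{equation}\label{eq L1}
\operatorname{tr}_gh\in L^1(B,g).
\end{equation}

We identify $\Gamma_\R$ with $\Omega^1_{B^\circ}$ as a real vector bundle. A flat endomorphism $a$ of $\Gamma_\R$ is called {\em Hodge} if it is complex linear on $\Omega^1_{B^\circ}$. It is then holomorphic. Its adjoint $a^*$ is flat, so $\operatorname{tr}(a^*a)$ is locally constant.

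\begin{proposition}\label{prop special}
A polarized Lagrangian fibration induces a special structure on its base.
\end{proposition}
\begin{proof}
Condition (S1) is local. Take a small ball $U\subset B$ and a K\"ahler form $\omega$ on $X_U$. The classes $[\omega|_{X_b}]$ give a second flat, real polarization over $U^\circ$, with metric $h_\omega$. It differs from $Q$ by a Hodge automorphism, so $h_\omega$ and $h$ are uniformly equivalent. The translation invariant representative of $[\omega|_{X_b}]$ is the average of $\omega|_{X_b}$ over translations. Hence for a holomorphic $1$-form $\alpha$ on $U$,
$$
|\alpha(b)|_{h_\omega}\le\sup_{X_b}|v_\alpha|_\omega .
$$
The right side is locally bounded on $U$, because $\pi$ is proper. Dualizing gives (S1).

The covolume of $\Gamma_b$ with respect to $h$ is the Pfaffian of $Q$, which is constant. In action-angle coordinates this says that $\pi_*(\sigma^n\wedge\bar\sigma^n)$ is a constant multiple of the volume form of $h$. As $X$ is compact, (S2) follows.
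\end{proof}

\subsection{Behavior along the discriminant}

Fix a special structure on a projective manifold $B$.

\subsubsection{Hodge theory.}\label{hodge} The local system $V=\operatorname{Hom}(\Gamma,\CC)$ is a polarized integral variation of Hodge structure of weight one. The map
$$
v\mapsto\hat v,\qquad \hat v(\gamma)=\gamma(v),
$$
identifies $T_{B^\circ}$ with $V^{1,0}$. There is a flat Hermitian form $S$ on $V$ which restricts to $h$ on $V^{1,0}$, is negative definite on $V^{0,1}$, and makes these two subspaces orthogonal. The bundle $\Omega^1_{B^\circ}$ is the last Hodge bundle of the dual variation, so the Higgs field vanishes on it. We use the following standard facts \cite{Sch}.
\begin{enumerate}
\item[(H1)] If a holomorphic section of a Hodge bundle is killed by the Higgs field, then its squared norm is plurisubharmonic. If the norm is constant, then the section is flat.
\item[(H2)] On a smooth quasi-projective curve, the Hodge components of a global flat section are flat.
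\item[(H3)] The local monodromy around a smooth boundary divisor $\{t=0\}$ is quasi-unipotent. In weight one, a flat section $\gamma$ satisfies $|\gamma|_h^2=O(|\log|t||)$ on sectors, locally uniformly along the divisor.
\item[(H4)] The curvature of $\det V^{1,0}$ is semipositive, and it vanishes identically only if the Hodge decomposition is flat.
\end{enumerate}

\begin{lemma}\label{lem extension}
Let $U\subset B$ be open. A Hodge endomorphism $a$ of $\Gamma_\R|_{U^\circ}$ extends to a holomorphic endomorphism of $\Omega^1_U$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $v$ be a local holomorphic $1$-form and vector field on $U$. By (S1), $|\alpha|_h$ is locally bounded, and hence so is $|a\alpha|_h$. Then $|(a\alpha)(v)|\le C|v|_h$ is locally square integrable by (\ref{eq L1}). A square integrable holomorphic function extends across an analytic subset.
\end{proof}

The next lemma is where closedness of the forms in $\Gamma$ constrains the monodromy.

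\begin{lemma}\label{lem limit}
Let $(t,w_1,\dots,w_{n-1})$ be local coordinates on $B$ in which $B^\circ=\{t\ne0\}$, and let $\tau$ be the local monodromy. Trivialize $V$ by flat sections on a sector. As $t\to0$, the vector $\widehat{t\partial_t}$ tends to zero, and each $\widehat{\partial_{w_k}}$ tends to a $\tau$-invariant vector.
\end{lemma}
\begin{proof}
The multivalued functions $a=\gamma(\partial_t)$, $\gamma\in\Gamma_\CC$, form a finite-dimensional space on which $\tau$ acts quasi-unipotently. So each of them is a finite sum
$$
a=\sum t^r(\log t)^ja_{r,j}(t,w),\qquad r\in\Q\cap[0,1),
$$
with $a_{r,j}$ single-valued and holomorphic for $t\neq0$. By (H3) and (\ref{eq L1}), the function $|a|^2/|\log|t||$ is integrable on sectors, whereas $|t|^{-2}/|\log|t||$ is not. Project to the generalized eigenspaces of $\tau$ and apply powers of the logarithm of its unipotent part. Descending induction on $j$ then shows that only powers of $t$ greater than $-1$ occur in $t^ra_{r,j}$. Thus
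$$
\gamma(\partial_t)=O(|t|^{-1+\varepsilon})
$$
for some $\varepsilon>0$. This proves the first claim.

Since $\gamma$ is closed, $\partial_t\,\gamma(\partial_{w_k})=\partial_{w_k}\gamma(\partial_t)$. By the Cauchy estimates this is also $O(|t|^{-1+\varepsilon})$. Integrating along rays and circles, we see that $\gamma(\partial_{w_k})$ has a limit as $t\to0$, and that it changes by $O(|t|^\varepsilon)$ under the monodromy.
\end{proof}

\section{The base}\label{sec base}

The goal of this section is the following refinement of Theorem \ref{thm B}.

\begin{theorem}\label{thm special}
Let $B$ be a projective manifold with a special structure. After passing to a finite \'etale cover,
$$
B=A\times\PP^{n_1}\times\dots\times\PP^{n_r},\qquad \Gamma_\Q=\Gamma_{0,\Q}\oplus\Gamma_{1,\Q}\oplus\dots\oplus\Gamma_{r,\Q}.
$$
Here $A$ is an abelian variety and $\Gamma_0$ is a constant lattice of $1$-forms on $A$. For $i\geq1$, the local system $\Gamma_i$ is pulled back from a special structure on $\PP^{n_i}$ and has no non-zero monodromy invariants.
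\end{theorem}

\subsection{The non-uniruled case}

\begin{proposition}\label{prop flat}
If $B$ is not uniruled, then it has a finite \'etale cover which is an abelian variety and on which $\Gamma$ is constant.
\end{proposition}
\begin{proof}
For a local frame $e$ of $K_B$, the function $\log|e|^2_h$ is plurisubharmonic on $B^\circ$ by (H4) and locally bounded above by (S1). So it extends across $B\setminus B^\circ$, and we get a closed positive current in the class $-c_1(K_B)$. Since $K_B$ is pseudo-effective \cite{BDPP}, this current is zero. Therefore $\det_gh$ is bounded, and (S1) shows that $h$ is uniformly equivalent to $g$. Moreover, the complex structure and the metric on $\Gamma_\R$ are flat. In particular the monodromy group is finite.

Let $\gamma\in\Gamma_\R$ be an eigenvector of the local monodromy around a divisor $\{t=0\}$, with eigenvalue $e^{2\pi ir}$. Then $t^{-r}\gamma$ is a single-valued holomorphic form for $t\ne0$, and $|\gamma|_g$ is bounded above and below. This forces $r\in\Z$. So all local monodromies are trivial, and $\Gamma$ becomes constant on a finite \'etale cover. There its sections extend to holomorphic $1$-forms, and they trivialize the cotangent bundle because $h$ and $g$ are equivalent. A parallelizable projective manifold is an abelian variety.
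\end{proof}

\subsection{Minimal rational curves}

\subsubsection{}\label{curves} Assume that $B$ is uniruled. Let $M$ be an irreducible component of the space of non-constant free morphisms $\PP^1\to B$ whose degree with respect to a fixed ample class is minimal. We recall three facts from \cite[II.3, IV.2]{Ko}.
\begin{itemize}
\item The evaluation map $e\colon\cU=M\times\PP^1\to B$ is smooth.
\item For general $f\in M$ we have $f^*T_B\simeq\cO(2)\oplus\cO(1)^{m-1}\oplus\cO^{n-m}$, for some $m\ge1$.
\item For general $x\in B$, the unparametrized curves of $M$ with a marked point mapping to $x$ form a smooth projective variety.
\end{itemize}
We also need the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}: if $m=n$, then $B\simeq\PP^n$.

\begin{lemma}\label{lem fixed}
For general $f\in M$, the identification $\Gamma_\R\simeq\Omega^1_{B^\circ}$ induces an isomorphism
$$
H^0(f^{-1}(B^\circ),f^*\Gamma_\R)\simeq H^0(\PP^1,f^*\Omega^1_B).
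$$
\end{lemma}
\begin{proof}
Let $\xi$ be a section of $f^*\Omega^1_B$. By (H1) and (S1), $|\xi|_h^2$ is a bounded subharmonic function on the complement of a finite set in $\PP^1$. So it is constant, and $\xi$ is flat.

Conversely, by (H2) a flat section gives a holomorphic section of $f^*\Omega^1_B$ over $f^{-1}(B^\circ)$ of constant norm. As $e$ is a submersion, (\ref{eq L1}) and Fubini's theorem show that $f^*\operatorname{tr}_gh$ is integrable for almost all $f$. For such $f$ the section extends to $\PP^1$, as in Lemma \ref{lem extension}. Both sides have constant dimension on a Zariski open subset of $M$, so they agree for general $f$.
\end{proof}

\subsubsection{A multivalued foliation.}\label{foliation} The monodromy invariants along the curves form a saturated local subsystem $\Gamma''\subset e^*\Gamma$ on a Zariski open subset of $\cU$. By Lemma \ref{lem fixed}, it is a lattice in the annihilator of $\cO(2)\oplus\cO(1)^{m-1}$.

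Let $\nu\colon\hat B\to B$ be the normalization of $B$ in the algebraic closure of $\CC(B)$ inside $\CC(\cU)$. Then $e$ lifts to a morphism $\hat e\colon\cU\to\hat B$ with connected general fiber. So $\Gamma''$ descends to a local subsystem of $\nu^*\Gamma$ on a Zariski open subset of $\hat B$. It consists of closed forms, so its annihilator $\cF$ is a foliation of rank $m$.

\begin{lemma}\label{lem leaves}
The closure $L\subset\hat B$ of a general leaf of $\cF$ is a projective variety of dimension $m$, covered by lifts of curves of $M$. The map $\nu$ is \'etale at every point of $L$.
\end{lemma}
\begin{proof}
Let $L$ be the union of the lifted curves through a general point $\hat x\in\hat B$. By the third fact in \ref{curves}, it is an irreducible projective variety contained in $\hat e(\cU)$. Its tangent space at a general point is spanned by the values of those sections of $f^*T_B$ which vanish at the marked point. This span is the fiber of $\cO(2)\oplus\cO(1)^{m-1}$, that is, of $\cF$. Hence $L$ is the closure of a leaf.

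The map $e$ has a local section through each point of $\cU$. So the finite map $\nu$ has a local section through each point of $\hat e(\cU)$. As $\hat B$ is normal, $\nu$ is a local isomorphism at these points.
\end{proof}

\begin{proposition}\label{prop descent}
The local system $\Gamma''$ is defined on a finite \'etale cover of $B$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $D\subset\hat B$ be a prime divisor along which $\nu$ is ramified. The foliation $\cF$ is algebraic, so it is regular at a general point of $D$. It is tangent to $D$ there. Otherwise all nearby leaves would meet $D$, contrary to Lemma \ref{lem leaves}.

\medskip
{\bf Step 2.} Choose coordinates near this point with $\nu(s,w)=(s^k,w)=(t,w)$. We may assume that $B^\circ=\{t\ne0\}$ locally. Let $\tau$ be the monodromy of $V$ around $\{t=0\}$, and let $V'\subset V$ be the annihilator of $\Gamma''$. It is a flat subspace of dimension $2m$, stable under conjugation. We claim that $\tau$ is the identity on $V'$.

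Take a local frame $v_1,\dots,v_m$ of $\cF$. By Step 1, each $v_i$ is a combination of $t\partial_t$ and the $\partial_{w_j}$ with coefficients holomorphic in $(s,w)$. By Lemma \ref{lem limit}, as $s\to0$ with $w$ fixed, the vectors $\hat v_i\in V'$ tend to $\tau$-invariant vectors $u_i\in V'$.

The $v_i$ restrict to independent vector fields on $D$, and $\nu|_D$ is an immersion at our point. So (S1) bounds the matrix $S(\hat v_i,\hat v_j)=h(v_i,v_j)$ from below, and $S(u_i,u_j)$ is positive definite. Passing to the limit also gives $S(u_i,\bar u_j)=0$. Hence the $2m$ vectors $u_i,\bar u_i$ are linearly independent. They span $V'$, which proves the claim. In particular $\tau$ preserves $\Gamma''$.

\medskip
{\bf Step 3.} The stabilizer of $\Gamma''$ has finite index in $\pi_1(B^\circ)$. It defines a normal finite cover of $B$ dominated by $\hat B$. By Step 2 this cover is unramified in codimension one. By purity of the branch locus it is \'etale.
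\end{proof}

\subsection{Splitting off a projective space}

\begin{proposition}\label{prop split}
Suppose that $B$ is uniruled. After passing to a finite \'etale cover, $B=\PP^m\times B''$ with $m\geq 1$, and $\Gamma_\Q=\Gamma'_\Q\oplus\Gamma''_\Q$. The summands come from special structures on $\PP^m$ and $B''$, and $\Gamma'$ has no non-zero monodromy invariants.
\end{proposition}
\begin{proof}
{\bf Step 1.} Replace $B$ by the cover in Proposition \ref{prop descent}. Let $\Gamma'$ be the $Q$-orthogonal complement of $\Gamma''$. By the definition of $\Gamma''$, it has no non-zero invariants along a general curve of $M$. The projector onto $\Gamma'_\R$ is Hodge, so it extends to $B$ by Lemma \ref{lem extension}. We obtain a splitting
$$
T_B=\cF\oplus\cG
$$
into subbundles, where $\cG$ is the annihilator of $\Gamma'$. Both are integrable, since they are generically defined by closed forms.

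By Lemma \ref{lem leaves}, a general leaf $L$ of $\cF$ is a projective manifold. It contains curves of $M$ on which $T_L$ restricts to $\cO(2)\oplus\cO(1)^{m-1}$. The normal bundle of a leaf is flat, so free rational curves in $L$ are free in $B$. Our curves therefore have minimal degree in $L$, and $L\simeq\PP^m$ by \cite{CMSB}.

A regular foliation on a projective manifold with a compact rationally connected leaf is the relative tangent bundle of a smooth morphism \cite[Corollary 2.11]{Ho}. Call this morphism $B\to B''$. The foliation $\cG$ is a flat connection on it, so
$$
B=(\PP^m\times\widetilde{B''})/\pi_1(B''),
$$
where $\widetilde{B''}$ is the universal cover and $\pi_1(B'')$ acts on $\PP^m$ through a subgroup $G\subset PGL_{m+1}(\CC)$.

\medskip
{\bf Step 2.} Sections of $\Gamma'$ are closed and vanish on $\cG$, so they are locally pulled back from $\PP^m$. Let $U\subset\PP^m$ be the set of points $y$ such that $\{y\}\times\widetilde{B''}$ meets the preimage of $B^\circ$. It is Zariski open and $G$-invariant. These intersections are connected, so $(\Gamma',Q)$ descends to $U$ and is $G$-invariant there. In the same way $(\Gamma'',Q)$ descends to a Zariski open subset of $B''$. The metric $h$ is locally a product. Thus both factors satisfy (S1), by restriction to slices, and (S2), by Fubini's theorem.

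\medskip
{\bf Step 3.} It remains to show that $G$ is finite. It preserves the volume form of $h$ on $U$, which is a finite absolutely continuous measure on $\PP^m$. An unbounded sequence in $PGL_{m+1}(\CC)$ has a subsequence that pushes any such measure towards a proper linear subspace. Hence the closure $\overline G$ is compact. It still preserves $U$ and the closed subset $\Gamma'\subset T^*U$.

Suppose that $\dim\overline G>0$. Then there is a non-zero holomorphic vector field $v$ on $\PP^m$ whose real flow preserves $\Gamma'$. Since $\Gamma'$ is a lattice, the flow preserves each local section $\gamma$, so $d(\gamma(v))=0$. Thus $\hat v$ is a non-zero global flat section of the dual of $\Gamma'_\CC$. Using $Q$, we get a non-zero monodromy invariant of $\Gamma'$, contrary to Step 1. So $\overline G$ is compact and discrete.
\end{proof}

\subsubsection{Proof of Theorems \ref{thm special} and \ref{thm B}.}\label{proof B} Apply Proposition \ref{prop split} repeatedly, until the remaining factor is a point or is not uniruled. Then apply Proposition \ref{prop flat}. This proves Theorem \ref{thm special}. Theorem \ref{thm B} follows by Proposition \ref{prop special}.\hfill$\square$

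\section{The decomposition theorem}\label{sec decomposition}

Throughout this section $\pi\colon X\to B$ is a polarized Lagrangian fibration.

\subsection{Holomorphic two-forms}

We will use that the trace of a holomorphic form under a proper generically finite map of complex manifolds is holomorphic, and that the trace commutes with $d$.

\begin{lemma}[{cf.\ \cite[\S2.1]{Ab}}]\label{lem basic}
Let $\xi$ be a holomorphic form on $X_U$ whose contraction with every vector tangent to a smooth fiber is zero. Then $\xi$ is the pullback of a holomorphic form on $U$.
\end{lemma}
\begin{proof}
The smooth fibers are compact and connected, so $\xi=\pi^*\beta$ over $U^\circ$. Locally on $U$, projectivity gives a subvariety of $X_U$ which is generically finite over $U$. Pull $\xi$ back to a resolution of it and take the trace. The result is a holomorphic form which extends a non-zero multiple of $\beta$.
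\end{proof}

\begin{definition}
Let $a$ be an endomorphism of $\Omega^1_U$. A holomorphic $2$-form $\xi$ on $X_U$ {\em induces} $a$ if $\iota_{v_\alpha}\xi=\pi^*(a\alpha)$ for all local $1$-forms $\alpha$.
\end{definition}

For instance, $\sigma$ induces the identity. By Lemma \ref{lem basic}, two forms inducing the same endomorphism differ by a pullback from $U$.

\begin{lemma}\label{lem local forms}
Let $a$ be a Hodge endomorphism of $\Gamma_\Q$. Every point of $B$ has a neighborhood $U$ such that $a$ is induced by a closed holomorphic $2$-form on $X_U$.
\end{lemma}
\begin{proof}
After scaling we may assume that $a$ preserves $\Gamma$. Let $U$ be a ball over which $\pi$ is projective. For $b\in U^\circ$ consider the holomorphic maps $X_b\to X_b$ with linear part $a$. Together they form a bundle of tori $H^\circ\to U^\circ$. The linear part is locally constant in a family of maps of tori. So $H^\circ$ is a connected component of the Zariski open set of graphs over $U^\circ$ in the relative Douady space of $X_U\times_UX_U$. Its closure $H$ is therefore an analytic space, and it is projective over $U$ because the graphs have a fixed Hilbert polynomial.

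Cut $H$ by a general linear subspace of codimension $n$ and take a component dominating $U$. The corresponding graphs sweep out an analytic subvariety $Z\subset X_U\times_UX_U$. Near a general point of $U$ it is the union of the graphs of $k\geq1$ holomorphic maps $\mu_j$ with linear part $a$ and $\pi\circ\mu_j=\pi$.

Let $p_1,p_2$ be the two projections from a resolution of $Z$ to $X_U$. The form $\xi=\frac1kp_{1*}p_2^*\sigma$ is holomorphic and closed on $X_U$. Generically it equals $\frac1k\sum\mu_j^*\sigma$. Since $d\mu_j(v_\alpha)=v_{a\alpha}$, we have $\iota_{v_\alpha}\mu_j^*\sigma=\pi^*(a\alpha)$. So $\xi$ induces $a$.
\end{proof}

Holomorphic forms on $X$ are not a priori closed, which accounts for the first two steps of the next proof.

\begin{proposition}\label{prop irreducible}
If $B=\PP^n$, then $H^0(\Omega^2_X)=\CC\cdot\sigma$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $\xi$ be a holomorphic $2$-form. Its restrictions to the smooth fibers give a holomorphic section $s$ of $\Lambda^2V^{1,0}$. We show that $s$ is flat. The Gauss--Manin derivative of $s$ is represented by $\iota_wd\xi|_{X_b}$, where $w$ is a $(1,0)$-lift of a tangent vector of $B$. This form has type $(2,0)$, so the Higgs field kills $s$. For a local K\"ahler form $\omega$ as in Proposition \ref{prop special},
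$$
|s(b)|_h^2\le C\int_{X_b}\xi\wedge\bar\xi\wedge\omega^{n-2}\le C'\int_{X_b}\omega^n .
$$
So $|s|^2_h$ is a bounded plurisubharmonic function on $B^\circ$. It is constant, and $s$ is flat by (H1).

\medskip
{\bf Step 2.} Suppose that $s\ne0$. The image of contraction with $s$ is a flat subbundle $W\subset V^{1,0}$. The orthogonal projector onto $W\oplus\overline W$ extends to an endomorphism of $T_{\PP^n}$ by Lemma \ref{lem extension}. This bundle is simple, so $W=V^{1,0}$ and $n$ is even. Then $s^{n/2}$ is a section of $K_B^{-1}$ over $B^\circ$ of constant non-zero $h$-norm. By (S1) it extends to $\PP^n$, where it vanishes along a divisor. The volume form of $h$ is a constant multiple of $|s^{n/2}|_g^{-2}$ times that of $g$. This is not integrable, contrary to (S2). Hence $s=0$.

\medskip
{\bf Step 3.} Now Lemma \ref{lem basic} applies to the forms $\iota_{v_\alpha}\xi$, so $\xi$ induces an endomorphism of $\Omega^1_{\PP^n}$. It is a scalar $\lambda$. Then $\xi-\lambda\sigma$ is pulled back from $\PP^n$, and so it is zero.
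\end{proof}

\subsection{Splitting the symplectic form}

\subsubsection{}\label{setup} Assume that $B=B_1\times B_2$, where $B_1$ and $B_2$ are products of projective spaces. Assume also that $\Gamma_\Q$ is a direct sum of local systems of $1$-forms pulled back from the two factors. Let $p$ be the projector of $\Omega^1_B$ onto the pullback of $\Omega^1_{B_1}$. It is a Hodge endomorphism of $\Gamma_\Q$. Let $f_i\colon X\to B_i$ be the components of $\pi$.

\begin{proposition}\label{prop foliations}
There is a decomposition $\sigma=\sigma_1+\sigma_2$ into closed holomorphic $2$-forms such that $\cF_1=\ker\sigma_2$ and $\cF_2=\ker\sigma_1$ are regular foliations and $T_X=\cF_1\oplus\cF_2$. The foliation $\cF_i$ has rank $2\dim B_i$ and contains $v_\alpha$ for every local $1$-form $\alpha$ on $B_i$. The map $f_1$ is constant along $\cF_2$, and $f_2$ is constant along $\cF_1$.
\end{proposition}
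\begin{proof}
By Lemmas \ref{lem basic} and \ref{lem local forms}, the local $2$-forms inducing $p$ form a torsor under $\Omega^2_B$. Since $H^0(\Omega^2_B)=H^1(\Omega^2_B)=0$, exactly one global form $\sigma_1$ induces $p$. Locally it is the sum of a closed form and a pullback. So $d\sigma_1$ is the pullback of a holomorphic $3$-form on $B$, and hence is zero. Put $\sigma_2=\sigma-\sigma_1$.

Define an endomorphism $P$ of $T_X$ by $\sigma(Pu,w)=\sigma_1(u,w)$. It is self-adjoint with respect to $\sigma$, and $Pv_\alpha=v_{p\alpha}$. The $2$-form $\sigma(Pu,Pw)=\sigma(P^2u,w)$ induces $p^2=p$. By uniqueness it equals $\sigma_1$, so $P^2=P$. Thus $\cF_1=\operatorname{im}P$ and $\cF_2=\ker P$ are complementary subbundles. They are integrable, being kernels of closed forms.

At a point of a smooth fiber, $P$ acts by $p$ on the vertical space and by the transpose of $p$ on the quotient. This gives the ranks. Finally, for a $1$-form $\alpha$ on $B_1$ we have $f_1^*\alpha=\iota_{v_\alpha}\sigma_1$, which vanishes on $\cF_2$. The argument for $f_2$ is the same.
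\end{proof}

\subsection{Splitting the manifold}

There is no metric for which the two foliations are known to be parallel, so we cannot invoke de Rham's theorem. We use the following topological substitute.

\begin{theorem}[Blumenthal--Hebda \cite{BH}]\label{thm BH}
Let $\cF_1,\cF_2$ be complementary foliations on a connected manifold $N$. Suppose that for every path $a$ in a leaf of $\cF_1$ and every path $c$ in a leaf of $\cF_2$ with $a(0)=c(0)$ there is a map $R\colon[0,1]^2\to N$ with
$$
R(s,0)=a(s),\qquad R(0,t)=c(t),\qquad \partial_sR\in\cF_1,\qquad\partial_tR\in\cF_2.
$$
Then the universal cover of $N$ is a product, and the foliations lift to the two product foliations.
\end{theorem}

\begin{lemma}\label{lem rectangles}
Let $N\subset X$ be the preimage of the set of regular values of $f_2$. The foliations of Proposition \ref{prop foliations} satisfy the hypothesis of Theorem \ref{thm BH} on $N$.
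\end{lemma}
\begin{proof}
For a regular value $b$, the vector group $T_b^*B_2$ acts locally freely on the compact manifold $Y_b=f_2^{-1}(b)$ by the flows of the $v_\alpha$. We may take the forms $\alpha$ closed, so the action preserves $\sigma_2$ and hence $\cF_1$. By a dimension count, the tangent spaces to the orbits are $\cF_2\cap T_{Y_b}$, and they are complementary to $\cF_1$ in $T_{Y_b}$. Let $\beta_b$ be the corresponding connection form: it takes values in $T_b^*B_2$, vanishes on $\cF_1$, and sends $v_\alpha$ to $\alpha$.

Given the paths $a$ and $c$, put $b(t)=f_2(c(t))$. By a partition of unity, lift $\dot b(t)$ to a time-dependent vector field along $Y_{b(t)}$ which is tangent to $\cF_2$ and equals $\dot c(t)$ at $c(t)$. Its flow exists for all $t$, because $f_2$ is proper. Transporting $a$ by it gives paths $a_t$ in $Y_{b(t)}$ with $a_t(0)=c(t)$ and $\partial_ta_t(s)\in\cF_2$. Now correct them by the group action:
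$$
R(s,t)=\exp\Bigl(-\int_0^sa_t^*\beta_{b(t)}\Bigr)\cdot a_t(s).
$$
Then $\partial_sR\in\cF_1$. The correction moves points inside leaves of $\cF_2$, so $\partial_tR\in\cF_2$. It is trivial for $s=0$ and for $t=0$.
\end{proof}

\begin{proposition}\label{prop product}
In the setting of \ref{setup}, assume that $X$ is simply connected. Then $\pi$ is the product of two polarized Lagrangian fibrations $X_i\to B_i$.
\end{proposition}
\begin{proof}
{\bf Step 1.} By Theorem \ref{thm BH} and Lemma \ref{lem rectangles}, the universal cover $\tilde N$ is a product. Let $d\colon\tilde N\to X_1$ be the projection whose fibers are the leaves of $\cF_2$. Here $X_1$ is a simply connected complex manifold, not yet known to be compact. The deck group $\pi_1(N)$ acts on $X_1$ holomorphically, and $d$ is equivariant. We claim that this action is trivial.

Near a point of $X\setminus N$ choose a product of polydisks $U_1\times U_2$ in which $\cF_i$ is tangent to $U_i$. The map $f_2$ depends only on the second coordinate. So $N$ meets the chart in $U_1\times U_2^\circ$, where $U_2^\circ$ is the complement of a proper analytic subset. On a connected component of the preimage of $U_1\times U_2^\circ$ in $\tilde N$, the map $d$ factors through a local isomorphism $U_1\to X_1$. Hence the deck transformation given by a loop in $U_1\times U_2^\circ$ fixes an open subset of $X_1$ pointwise, and so acts trivially on $X_1$. Since $X$ is simply connected, such loops normally generate $\pi_1(N)$. The claim follows.

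\medskip
{\bf Step 2.} Thus $d$ descends to $N$. On $U_1\times U_2^\circ$ it depends only on the first coordinate, so it extends to a holomorphic submersion $d_1\colon X\to X_1$ with relative tangent bundle $\cF_2$. By symmetry there is a submersion $d_2\colon X\to X_2$ to a simply connected manifold, with relative tangent bundle $\cF_1$.

The map $(d_1,d_2)\colon X\to X_1\times X_2$ is a local isomorphism from a compact manifold. So it is a covering, and hence an isomorphism. The form $\sigma_i$ and the map $f_i$ descend to $X_i$ and make it a Lagrangian fibration over $B_i$. Restriction to a general slice of the product shows that this fibration is polarized.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm A}.}\label{proof A} The fibers of $\pi$ are connected, so $B$ is simply connected. By Theorem \ref{thm special}, it is a product of projective spaces and $\Gamma_\Q$ splits accordingly. Repeated use of Proposition \ref{prop product} writes $\pi$ as a product of polarized Lagrangian fibrations $X_i\to\PP^{n_i}$. Each $X_i$ is simply connected, so it is irreducible by Proposition \ref{prop irreducible}. The forms $\sigma_i$ are linearly independent on $X$, so there is only one factor if $X$ is irreducible.\hfill$\square$

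\section{Fundamental groups}\label{sec pi1}

\begin{lemma}\label{lem chi}
For a polarized Lagrangian fibration, $R^i\pi_*\cO_X\simeq\Omega^i_B$. In particular, $\chi(\cO_X)$ equals the topological Euler characteristic of $B$.
\end{lemma}
\begin{proof}
Let $U$ be a small ball and $\omega$ a K\"ahler form on $X_U$. Matsushita's theorems \cite{Ma00,Ma05} state that $\pi$ is equidimensional, and that the map $\alpha\mapsto[\iota_{v_\alpha}\omega]$ and its exterior powers are isomorphisms $\Omega^i_U\to R^i\pi_*\cO_{X_U}$. See \cite{Schn} for a treatment of non-compact total spaces.

Over $B^\circ$ we can define the same maps globally, using $\theta$ in place of $\omega$. On $U^\circ$ the two versions differ by a Hodge automorphism, which extends to an automorphism of $\Omega^1_U$ by Lemma \ref{lem extension}. So the maps defined by $\theta$ extend to isomorphisms on $B$. The Leray spectral sequence gives $\chi(\cO_X)=\sum(-1)^i\chi(\Omega^i_B)$.
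\end{proof}

\subsubsection{Proof of Theorem \ref{thm C}.}\label{proof C}
{\bf Step 1.} Passing to a finite \'etale cover, we may assume that $B$ is as in Theorem \ref{thm special}. The group $\pi_1(\pi^{-1}(B^\circ))$ is an extension of $\pi_1(B^\circ)$ by $\Gamma_b$, modulo the image of $\pi_2(B^\circ)$, and it surjects onto $\pi_1(X)$. Let $K\subset\pi_1(X)$ be the image of $\Gamma_b$. It is an abelian normal subgroup.

Let $\mu$ be a meridian of a prime divisor $D\subset B\setminus B^\circ$. If a component of $\pi^*D$ dominating $D$ has multiplicity $k$, then $\mu^k$ lifts to a loop which is contractible in $X$. These multiplicities have greatest common divisor one, so $\mu$ is trivial in $\pi_1(X)/K$. We obtain an exact sequence
$$
1\to K\to\pi_1(X)\to\pi_1(A)\to1.
$$
In particular, $\pi_1(B^\circ)$ acts on $K$ through $\pi_1(A)$.

For $i\ge1$ the self-dual local system $\Gamma_{i,\Q}$ has no invariants along $\PP^{n_i}$, and so no coinvariants. Hence the image $K'$ of $\Gamma\cap\bigoplus_{i\ge1}\Gamma_{i,\Q}$ in $K$ is finite. The monodromy is trivial on $\Gamma_{0,\Q}$, so $K/K'$ is central in $\pi_1(X)/K'$. Thus $\pi_1(X)/K'$ is nilpotent of class at most two. The group $\pi_1(X)$ is polycyclic, hence residually finite, so some subgroup of finite index meets $K'$ trivially. This proves (1).

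\medskip
{\bf Step 2.} Let $B$ be simply connected. Then $A$ is a point and $\pi_1(X)=K$ is finite. Since $\Gamma_b$ surjects onto $K$, the universal cover $\tilde X$ has connected fibers over $B$. So $\tilde X\to B$ is again a polarized Lagrangian fibration. By Lemma \ref{lem chi},
$$
\chi(\cO_{\tilde X})=\prod(n_i+1)=\chi(\cO_X).
$$
The Riemann--Roch theorem, valid on all compact complex manifolds, gives $\chi(\cO_{\tilde X})=|K|\,\chi(\cO_X)$. So $K$ is trivial, which proves (2).

\medskip
{\bf Step 3.} A Lagrangian fibration on an irreducible hyperk\"ahler manifold has base $\PP^n$, even if the base is only assumed to be normal \cite{OA,Liu}. It has no multiple fibers in codimension one \cite{Kim,KV}. A twist has the same base and the same fibers, and it is polarized. It is simply connected by (2), and hence irreducible by Proposition \ref{prop irreducible}.\hfill$\square$

\section{Suspensions of Shafarevich--Tate families}\label{sec suspension}

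\subsubsection{The construction.} Let $\rho\colon Y\to\PP^n$ be a Lagrangian fibration on an irreducible hyperk\"ahler manifold. Choose a fine open cover $\{U_i\}$ of $\PP^n$ and write the transition functions of $\cO(1)$ as $e^{2\pi\sqrt{-1}\ell_{ij}}$. Then
$$
\ell_{ij}+\ell_{jk}+\ell_{ki}\in\Z,
$$
and the cocycle $(d\ell_{ij})$ generates $H^1(\Omega^1_{\PP^n})\simeq\CC$. The Shafarevich--Tate deformations of $Y$ are the twists $Y^t$ by the cocycles $\exp(t\,d\ell_{ij})$, $t\in\CC$. They form a smooth family $\mathcal Y\to\CC$ with non-constant period map \cite{AR,Ab}.

Regard $\CC\times(\CC/\Z)$, with coordinates $(t,u)$, as $T^*\CC/\Z\,dt$ with its canonical symplectic form. Glue the symplectic manifolds $\rho^{-1}(U_i)\times\CC\times(\CC/\Z)$ by the time-one flows of the Hamiltonians $t\ell_{ij}$:
$$
g_{ij}(y,t,u)=\bigl(\exp(t\,d\ell_{ij})y,\;t,\;u+\ell_{ij}(\rho(y))\bigr).
$$
These maps are symplectic and satisfy the cocycle condition. The result is a holomorphic symplectic manifold $X^\sharp$. It is the principal $\CC^\times$-bundle over $\mathcal Y$ associated with the pullback of $\cO(1)$, up to sign.

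\subsubsection{Closing up the base.} The kernel of $\CC\to\Sha$ is commensurable with the image of $H^2(Y,\Z)$ in $H^{0,2}(Y)\simeq\CC$ \cite[\S2.2]{Ab}. So it spans $\CC$ over $\R$, and contains a lattice $\Lambda=\Z\lambda_1+\Z\lambda_2$. After refining the cover we find holomorphic $1$-forms $\beta_i^k$ on $U_i$, for $k=1,2$, with
$$
\exp(\lambda_k\,d\ell_{ij})=\exp(\beta^k_j-\beta^k_i).
$$
Forms in the kernel of $\exp$ are closed. So the $d\beta_i^k$ glue to a holomorphic $2$-form on $\PP^n$, which is zero. Therefore the maps
$$
\Phi_k(y,t,u)=\bigl(\exp(\beta_i^k)y,\;t+\lambda_k,\;u\bigr)
$$
are symplectic on the $i$-th chart. By the choice of the $\beta^k_i$ they are compatible with the $g_{ij}$, so they define automorphisms of $X^\sharp$. They commute with each other and with the translation $u\mapsto u+\sqrt{-1}$. Let $X$ be the quotient of $X^\sharp$ by the resulting free and properly discontinuous action of $\Z^3$.

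\subsubsection{Proof of Theorem \ref{thm D}.}\label{proof D} Put $E=\CC/\Lambda$ and $F=\CC/(\Z+\Z\sqrt{-1})$. By construction, $X$ is a compact holomorphic symplectic manifold, obtained from $Y\times E\times F$ by regluing over $\PP^n\times E$ with flows of vertical vector fields. Translation in $u$ is a free action of $F$. The quotient is $\mathcal Y/\Lambda\to E$, whose fibers are the manifolds $Y^t$. This proves (1).

By Ehresmann's theorem, $X^\sharp$ is homotopy equivalent to the circle bundle over $Y$ with Euler class $\pm\rho^*c_1(\cO(1))$. This class is non-zero in $H^2(Y,\Q)$ and $Y$ is simply connected, so the circle bundle has finite fundamental group. Its universal cover is a closed manifold of dimension $4n+1$, homotopy equivalent to the universal cover of $X$.

Suppose that a finite cover of $X$ were the product of a simply connected complex manifold and an aspherical one. Then the universal cover of $X$ would be homotopy equivalent to a compact complex manifold, and its top non-zero homology group would have even degree. This contradiction proves (2).\hfill$\square$

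\begin{thebibliography}{CMSB}

\bibitem[Ab]{Ab} A.~Abasheva, {\em Shafarevich--Tate groups of holomorphic Lagrangian fibrations II}, arXiv preprint, 2024.

\bibitem[AR]{AR} A.~Abasheva, V.~Rogov, {\em Shafarevich--Tate groups of holomorphic Lagrangian fibrations}, Math. Z., 2025.

\bibitem[BS]{BS} B.~Bakker, C.~Schnell, {\em A Hodge-theoretic proof of Hwang's theorem on base manifolds of Lagrangian fibrations}, arXiv preprint, 2023.

\bibitem[Be]{Be} A.~Beauville, {\em Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[BH]{BH} R.~Blumenthal, J.~Hebda, {\em Ehresmann connections for foliations}, Indiana Univ. Math. J. 33 (1984), 597--611.

\bibitem[Bo74]{Bo74} F.~Bogomolov, {\em On the decomposition of K\"ahler manifolds with trivial canonical class}, Math. USSR-Sb. 22 (1974), 580--583.

\bibitem[Bo96]{Bo96} F.~Bogomolov, {\em On Guan's examples of simply connected non-K\"ahler compact complex manifolds}, Amer. J. Math. 118 (1996), 1037--1046.

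\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, {\em The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[CMSB]{CMSB} K.~Cho, Y.~Miyaoka, N.~Shepherd-Barron, {\em Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem[DM]{DM} R.~Donagi, E.~Markman, {\em Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, Lecture Notes in Math. 1620 (1996), 1--119.

\bibitem[Fr]{Fr} D.~Freed, {\em Special K\"ahler manifolds}, Comm. Math. Phys. 203 (1999), 31--52.

\bibitem[GL]{GL} D.~Greb, C.~Lehn, {\em Base manifolds for Lagrangian fibrations on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2014), 5483--5487.

\bibitem[Gu]{Gu} D.~Guan, {\em Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian II}, Invent. Math. 121 (1995), 135--145.

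\bibitem[H\"o]{Ho} A.~H\"oring, {\em Uniruled varieties with split tangent bundle}, Math. Z. 256 (2007), 465--479.

\bibitem[Hw]{Hw} J.-M.~Hwang, {\em Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. 174 (2008), 625--644.

\bibitem[KV]{KV} L.~Kamenova, M.~Verbitsky, {\em Lagrangian fibrations on hyperk\"ahler manifolds have no multiple fibers in codimension one}, arXiv:2609.14804.

\bibitem[Kim]{Kim} Y.-J.~Kim, {\em Multiplicity of codimension 1 fibers in Lagrangian fibrations}, arXiv:2603.27283.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LT]{LT} Y.~Li, V.~Tosatti, {\em Special K\"ahler geometry and holomorphic Lagrangian fibrations}, C. R. Math. Acad. Sci. Paris 362 (2024).

\bibitem[Liu]{Liu} Z.~Liu, {\em Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

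\bibitem[Ma00]{Ma00} D.~Matsushita, {\em Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000), 389--391.

\bibitem[Ma05]{Ma05} D.~Matsushita, {\em Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005), 243--259.

\bibitem[OA]{OA} OpenAI, {\em Projective-space bases of Lagrangian fibrations}, preprint, 2026.

\bibitem[Sch]{Sch} W.~Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem[Schn]{Schn} C.~Schnell, {\em Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
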